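# A short self-contained proof of Lazutkin's theorem for wire billiards

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bialy, Mironov and Tabachnikov proved that the wire billiard of a smooth closed curve with non-vanishing curvature has invariant circles arbitrarily near the boundary of its phase space, and that their union has positive measure. We give a short proof that uses no normal form and quotes no KAM theorem. The geometry reduces to one integral identity, the circles come from a scalar Newton iteration, and the measure estimate follows from a formula for the difference of two rotation numbers. An appendix gives direct proofs of the same authors' theorems on equidistribution and on ellipsoids.

## 1. The theorem, previous proofs, and what is new

Let $\gamma\subset\mathbb R^n$ be a $C^\infty$ closed curve with arc length $x$ and curvature $k>0$. In the *wire billiard* of [BMT], a chord reflects to a second chord if they make equal angles with $\gamma$ at their common point. Equivalently, the sum of their lengths is stationary with respect to that point.

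After a dilation, assume $\oint k^{2/3}dx=1$, and use Lazutkin's parameter $u=\int k^{2/3}dx$. The phase cylinder consists of the chords $(u,v)$ with $0<v-u<1$, modulo $(u,v)\sim(u+1,v+1)$. We work near the boundary $v=u$; reversing the orientation gives the other boundary. The reflection may be multivalued. As in [BMT], invariance refers to the branch taking short chords to short chords.

Define the closed set
$$K=\{\omega\ge0:\ \operatorname{dist}(q\omega,\mathbb Z)\ge\omega/q^2\ \text{ for all integers } q\ge1\}.$$

**Theorem 1.**

(a) *For every sufficiently small positive $\omega\in K$ there is a smooth function $U$, with $U(\theta+1)=U(\theta)+1$ and $\frac12\le U'\le\frac32$, such that $(U(\theta+j\omega))_{j\in\mathbb Z}$ is a billiard trajectory for every $\theta$. Thus the chords $(U(\theta),U(\theta+\omega))$ form a smooth invariant circle $\Gamma_\omega$, contained in $0<v-u\le3\omega/2$.*

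(b) *These circles cover the strip $0<v-u<\delta$, which has area $\delta$, except for a set of area $O(\delta^3)$.*

This contains the main result of [BMT], their Theorem 4: there are invariant circles arbitrarily close to the boundary, and their union has positive measure. The hypotheses are the same. In particular, the curve need not be "nice" in the sense of [BMT].

### Previous proofs

The planar theorem is due to Lazutkin [La], and Douady [Do] lowered the smoothness required. For wires, the only proof I know is that of [BMT]. It establishes the twist condition using the angle between two planes attached to a chord. It then obtains a normal form by expanding the angles of incidence, using four derivatives of $\gamma$. Finally it quotes Lazutkin's KAM theorem for both existence and measure.

Proofs for related billiards follow the same plan [BBF], including the shortened reduction in [BM]. The recent paper [FKT] proves a refined KAM theorem for analytic maps already in Lazutkin's normal form. In KAM theory, positive measure is usually deduced from Whitney or Lipschitz estimates on the dependence of the tori on the frequency [La, Pö, Bo].

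### What is new

The contribution is the proof, which removes three parts of the existing argument.

1. **The expansions and the normal form.** The only geometric input is that arc minus chord equals $(v-u)^3$ times a smooth function that is constant on the diagonal. This follows from the formula for a variance (§2).
2. **The degenerate KAM theorem.** After division by $\omega^3$, the reflection law is a scalar difference equation that is non-degenerate uniformly as $\omega\to0$. We solve it directly, starting from $U(\theta)=\theta$ (§3).
3. **The estimates of dependence on $\omega$ in the iteration.** Each circle is constructed separately. The bound on $U'$ and the twist condition then give the measure estimate (§4).

For comparison on equal terms, a reader who accepts the KAM theorem quoted in [BMT] needs only §2 to obtain their Theorem 4. Sections 3 and 4 replace that quotation by a proof, using only standard Sobolev inequalities.

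Several ingredients are borrowed. The factorization (7) is that of Levi and Moser [LM]; see also [SZ]. Smoothing in Newton's method is due to Nash and Moser [Mo1]. Diophantine conditions that scale with $\omega$ are Lazutkin's. Averaging formulas for rotation numbers are familiar from the theory of circle maps [He]. In the plane, the cubic form of the generating function is known; in [Zh] it is recorded after the normal form has been derived.

## 2. Arc minus chord

For $u<v$, let $S(u,v)$ be the length of the arc from $u$ to $v$ minus the length of its chord. The total length of two consecutive arcs does not depend on their common point. So, with subscripts denoting partial derivatives, the reflection law is
$$S_2(u_-,u)+S_1(u,u_+)=0.\tag{1}$$

**Lemma 2.** *For small $v-u>0$ we have $S(u,v)=(v-u)^3\,b(u,v)$, where $b$ is smooth in a neighbourhood of the diagonal, $b(u+1,v+1)=b(u,v)$, and $b(u,u)=1/24$.*

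*Proof.* Let $x$ and $x+t$ be the arc-length parameters of the endpoints. The chord vector is $tm$, where $m=\int_0^1\dot\gamma(x+\sigma t)\,d\sigma$. Since $|\dot\gamma|=1$,
$$1-|m|^2=\frac12\int_0^1\!\!\int_0^1|\dot\gamma(x+\sigma t)-\dot\gamma(x+\tau t)|^2\,d\sigma\,d\tau=t^2W,$$
where
$$W(x,t)=\frac12\int_0^1\!\!\int_0^1\Big|\int_\tau^\sigma\ddot\gamma(x+\rho t)\,d\rho\Big|^2d\sigma\,d\tau .$$
The function $W$ is smooth, and $W(x,0)=\frac{k^2}2\iint(\sigma-\tau)^2=k^2/12$. Hence
$$S=t(1-|m|)=t^3\,\frac{W}{1+|m|}.$$
The last factor is smooth near $t=0$, where it equals $k^2/24$. Finally, $t/(v-u)$ is smooth and equals $k^{-2/3}$ on the diagonal. ∎

In particular, $S_{12}(u,u+h)=-h/4+O(h^2)<0$ for small $h>0$. Hence (1) gives a short chord at most one short successor. Also, the invariant area $|S_{12}|\,du\,dv$ has the same null sets near the boundary as $du\,dv$.

**Remark (the normal form; not used below).** The function $b$ constructed above is symmetric and constant on the diagonal, so $db=0$ there. Hence $8S_2(v-h,v)=P(v,h)^2$ for a smooth function $P=h+c(v)h^3+O(h^4)$. By the symmetry of $b$, the law (1) for the points $v-h,\ v,\ v+h_1$ reads $P(v,h)=-P(v,-h_1)$. By the implicit function theorem, the billiard map is smooth up to the boundary and has the form
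$$(u,h)\mapsto(u+h,\ h+O(h^4)).$$
This replaces Proposition 4.1 of [BMT], the input to Lazutkin's KAM theorem.

## 3. Construction of the circles

### Norms

For a 1-periodic function $g$ and an integer $r\ge0$, put $\|g\|_r^2=\sum_q\max(1,|q|)^{2r}|\hat g_q|^2$. Let $\Pi_N$ be the truncation to the modes $|q|\le N$, where $N\ge1$. From the definition, Cauchy–Schwarz and Hölder,
$$\|\Pi_Ng\|_{r+s}\le N^s\|g\|_r,\qquad\|g-\Pi_Ng\|_r\le N^{-s}\|g\|_{r+s},$$
$$\sup|g|\le C\|g\|_1,\qquad\|g\|_r\le\|g\|_0^{9/10}\|g\|_{10r}^{1/10}.$$

We also use the standard product and composition inequalities ([Mo1], [Ta, Ch. 13, §3]). For $r\ge1$,
$$\|fg\|_r\le C_r(\|f\|_1\|g\|_r+\|f\|_r\|g\|_1),\qquad\|G(\cdot,g(\cdot))\|_r\le C_r(1+\|g\|_r).\tag{2}$$
In the second inequality, $g$ takes values in a fixed cube, and $G$ is smooth and periodic in its first variable. The constant depends only on $r$, the cube and the $C^r$ norm of $G$.

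Below, $\omega\in K$ is small and positive. **The constants $C$ and $C_r$ never depend on $\omega$.**

Write $g^\pm(\theta)=g(\theta\pm\omega)$ and
$$\nabla g=(g^+-g)/\omega,\qquad\bar\nabla g=(g-g^-)/\omega.$$
Both operators multiply the mode $q\ne0$ by a number of modulus $2|\sin\pi q\omega|/\omega$. Because $\omega\in K$, this modulus lies between $4/q^2$ and $2\pi|q|$. So, uniformly in $\omega$, each operator costs one derivative, and its inverse on functions of mean zero costs two.

### The equation

Fix $\eta>0$ so that $\|\varphi\|_7\le\eta$ implies $|\varphi|,|\varphi'|\le\frac12$. Call a smooth real periodic function $\varphi$ *admissible* if $\|\varphi\|_7\le\eta$. Then $U=\theta+\varphi$ has both $U'$ and $\nabla U$ in $[\frac12,\frac32]$.

By Lemma 2,
$$F(u,p):=\omega^{-3}S(u,u+\omega p)=p^3\,b(u,u+\omega p)=p^3/24+O(\omega)$$
in every $C^r$ norm, for $p\in[\frac12,\frac32]$. By (1), we must solve $E(\varphi)=0$, where
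$$E(\varphi):=-\omega^{-3}\big[S_2(U^-,U)+S_1(U,U^+)\big]=\bar\nabla\big[F_p(U,\nabla U)\big]-F_u(U,\nabla U).\tag{3}$$

Let $L$ be the linearization of $E$ at $\varphi$. The second expression in (3), together with (2), gives for admissible $\varphi$
$$\|E(0)\|_5\le C\omega,\qquad\|E(\varphi)\|_r\le C_r(1+\|\varphi\|_{r+2}),\tag{4}$$
$$\|LV\|_5\le C\|V\|_7,\qquad\|E(\varphi+V)-E(\varphi)-LV\|_5\le C\|V\|_7^2.\tag{5}$$
In the last inequality $\varphi+V$ is also assumed admissible. To see (5), differentiate $F_p$ and $F_u$ once or twice along $U+tV$. The results are linear or quadratic in $(V,\nabla V)$, with coefficients bounded in $\|\cdot\|_6$.

### The Newton step

**Lemma 3.** *Let $\varphi$ be admissible and $E=E(\varphi)$. There are smooth periodic functions $w,V$ such that*
$$E+LV=wE',$$
*where $E'=dE/d\theta$. Moreover, each $X\in\{E,w,V\}$ satisfies*
$$\|X\|_1\le C\|E\|_5,\qquad\|X\|_r\le C_r(1+\|\varphi\|_{r+6})\quad(r\ge1).\tag{6}$$

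*Proof.* Put
$$a=-\omega^{-1}S_{12}(U,U^+)\,U'\,(U')^+ .$$
Since $-\omega^{-1}S_{12}=F_{pp}-\omega F_{up}=p/4+O(\omega)$, we have $a\ge1/40$ for small $\omega$. By (2), both $U'$ and $1/a$ have $r$-norm at most $C_r(1+\|\varphi\|_{r+1})$.

Differentiating (3) in $\theta$ gives $LU'=E'$. In the difference $L(U'w)-w\,LU'$, the terms containing $S_{11}$ and $S_{22}$ cancel. What remains is
$$U'\big[L(U'w)-wE'\big]=\omega^{-2}\big[a(w^+-w)-a^-(w-w^-)\big]=\bar\nabla(a\nabla w).\tag{7}$$
So it suffices to solve $\bar\nabla(a\nabla w)=-U'E$ and put $V=U'w$. The right side has mean zero, because
$$\int_0^1U'E\,d\theta=-\omega^{-3}\int_0^1\frac{d}{d\theta}S(U,U^+)\,d\theta=0.$$
A solution is therefore given by
$$g=-\bar\nabla^{-1}(U'E),\qquad c=-\frac{\int g/a}{\int1/a},\qquad w=\nabla^{-1}\Big(\frac{g+c}a\Big).$$

Thus $V$ is obtained from $E$ by two inversions, multiplications by $U'$ and $1/a$, and the addition of a constant with $|c|\le\sup|g|$. The inversions cost four derivatives in total, and the multipliers are bounded in $\|\cdot\|_6$. This proves the first bound in (6). Since $\|E\|_5\le C$ by (4), it also shows that every intermediate function is bounded in $\|\cdot\|_1$.

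By (2), each multiplication therefore increases an $s$-norm by at most a constant factor and an added term $C_s(1+\|\varphi\|_{s+1})$. Starting from $\|E\|_{r+4}\le C_r(1+\|\varphi\|_{r+6})$, we obtain the second bound. ∎

### Proof of Theorem 1(a)

Set
$$\varphi_0=0,\qquad N_0=\omega^{-1/16},\qquad N_{j+1}=N_j^{3/2},\qquad\varphi_{j+1}=\varphi_j+\Pi_{N_j}V_j,$$
where $V_j$ is given by Lemma 3 at $\varphi_j$. For small $\omega$ we have $\sum_jN_j^{-11}\le\eta$. We claim that, for small $\omega$ and all $j$,
$$\|\varphi_j\|_7\le\sum_{i<j}N_i^{-11},\qquad\|\varphi_j\|_{76}\le N_j^{15},\qquad\|E(\varphi_j)\|_5\le N_j^{-15}.\tag{8}$$

For $j=0$ this follows from (4). Assume (8) for $j$, and drop the index $j$. By (6), each $X\in\{E,w,V\}$ has $\|X\|_0\le CN^{-15}$ and $\|X\|_{70}\le CN^{15}$. Interpolation gives
$$\|X\|_7\le CN^{-12}.$$
For large $N_0$ this proves the first bound for $j+1$, so $\varphi_{j+1}$ is admissible. Next,
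$$\|\varphi_{j+1}\|_{76}\le N^{15}+N^6\|V\|_{70}\le CN^{21}.$$
Finally, $E+L\Pi_NV=wE'-L(V-\Pi_NV)$. So (5) gives
$$\|E(\varphi_{j+1})\|_5\le C\big(\|w\|_7\|E\|_7+N^{-63}\|V\|_{70}+\|V\|_7^2\big)\le CN^{-24}.$$
Since $N_{j+1}^{15}=N^{22.5}$ and $21<22.5<24$, the induction closes once $N_0$ is large, that is, once $\omega$ is small.

Thus $\varphi_j$ converges in $\|\cdot\|_7$ to a solution of $E(\varphi)=0$ with $|\varphi'|\le\frac12$.

To see that $\varphi$ is smooth, fix $r\ge1$ and put $M_j=1+\|\varphi_j\|_{10r+6}$. By (6), $M_{j+1}\le C_rN_j^6M_j$. So each step multiplies $M_j/N_j^{15}$ by at most $C_rN_j^{-3/2}$, and this ratio stays bounded as $j\to\infty$. The same interpolation as before gives $\|V_j\|_r=O(N_j^{-12})$. Hence $\varphi_j$ converges in every norm. ∎

## 4. The measure of the circles

**Proof of Theorem 1(b).** We show that the gaps of $K$ are small, and that they control the areas of the gaps between the circles.

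*Gaps of $K$.* If $\omega\in(0,\delta)\setminus K$, then $|q\omega-m|<\omega/q^2$ for some integers $q\ge1$ and $m$. This forces $1\le m<2q\delta$ and $|\omega-m/q|<\delta/q^3$. Therefore
$$\big|(0,\delta)\setminus K\big|\le\sum_{q>1/(2\delta)}2q\delta\cdot\frac{2\delta}{q^3}=O(\delta^3).\tag{9}$$

*Area between two circles.* The circle $\Gamma_\omega$ is the graph of $f_\omega(u)=U(U^{-1}(u)+\omega)$, and $\frac13\le f_\omega'\le3$. Include the boundary as $\Gamma_0$, with $U=f_0=\mathrm{id}$.

Let $\omega<\tilde\omega$ be small elements of $K$, with corresponding functions $U$ and $\tilde U$. Their circles are disjoint. This is clear if $\omega=0$. Otherwise, by uniqueness of the short successor, a common chord would give a common forward trajectory. Its mean advance per step would equal both $\omega$ and $\tilde\omega$.

Put $G=U^{-1}\circ\tilde U$. Since $G-\mathrm{id}$ is periodic, $\int_0^1[G(\theta+\tilde\omega)-G(\theta)]\,d\theta=\tilde\omega$. Subtracting $\omega$ and writing $u=\tilde U(\theta)$, we get
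$$\tilde\omega-\omega=\int_0^1\Big[U^{-1}\big(f_{\tilde\omega}(u)\big)-U^{-1}\big(f_\omega(u)\big)\Big]\,d\theta .$$
The integrand never vanishes, so $f_{\tilde\omega}>f_\omega$. Both $(U^{-1})'$ and $d\theta/du$ are at least $2/3$. Hence
$$\int_0^1(f_{\tilde\omega}-f_\omega)\,du\le\tfrac94(\tilde\omega-\omega).\tag{10}$$
The functions $f_\omega$ are uniformly Lipschitz, so (10) also shows that they depend continuously on $\omega$ in the supremum norm.

*Summing over the gaps.* For small $\delta$, (9) provides some $\omega_*\in K\cap[2\delta,3\delta]$. The strip $0<v-u<\delta$ lies between $\Gamma_0$ and $\Gamma_{\omega_*}$.

For each $u$, the function $\omega\mapsto f_\omega(u)$ is continuous and increasing on the compact set $K\cap[0,\omega_*]$. So a point of the strip that is on no circle lies between $\Gamma_\omega$ and $\Gamma_{\tilde\omega}$, for some component $(\omega,\tilde\omega)$ of $[0,\omega_*]\setminus K$. By (10) and (9), these points have total area at most
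$$\tfrac94\,\big|(0,3\delta)\setminus K\big|=O(\delta^3).$$
This completes the proof of Theorem 1. ∎

## Appendix. Equidistribution and ellipsoids

The normal form has two further consequences in [BMT]. Their Theorem 5 is deduced through the theory of interpolating Hamiltonians, and their Theorem 9 is deduced from Theorem 5 by a limiting argument. Both have direct proofs, independent of §§3–4.

### A. Longest inscribed polygons

The next result goes back to Gleason [Gl]. We combine Lemma 2 with the usual convexity argument of polygonal approximation (compare [MV]). The cube in the formula is missing in the arXiv version of [BMT]; scaling shows that it is needed.

**Theorem 4.** *Let $\gamma$ be a smooth compact arc of length $\ell$ with $k>0$. Let $\ell_N$ be the length of a longest $N$-edge polygon inscribed in order and joining its endpoints. As $N\to\infty$, the vertices equidistribute with respect to $k^{2/3}dx$, and*
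$$N^2(\ell-\ell_N)\to\frac1{24}\Big(\int_\gamma k^{2/3}dx\Big)^3.$$

*Proof.* Dilate so that $u$ ranges over $[0,1]$. No subarc is straight, so by the proof of Lemma 2 the function $b=S/(v-u)^3$ is continuous and positive on $0\le u\le v\le1$. For the vertices $u_i$, put $t_i=N(u_i-u_{i-1})$. Then
$$N^2(\ell-\ell_N)=\frac1N\sum b(u_{i-1},u_i)\,t_i^3\le\frac1{24}+o(1),$$
by comparison with equally spaced vertices. It follows that $\max_i t_i/N\to0$. Thus $b(u_{i-1},u_i)\to1/24$ uniformly, and $\frac1N\sum t_i^3\le1+o(1)$.

The $t_i$ have mean $1$, so
$$\frac1N\sum t_i^3=1+\frac1N\sum(t_i-1)^2(t_i+2).$$
The last term is non-negative and must therefore tend to zero. This gives the limit. By Cauchy–Schwarz it also gives $\max_j|u_j-j/N|\le\frac1N\sum|t_i-1|\to0$. ∎

### B. Confocal ellipsoids

Let $B$ be a positive definite symmetric matrix. Put $R_z=(B+zI)^{-1}$, $A=R_0$ and $M_z=\{x:R_zx\cdot x=1\}$. Let $\xi$ be the geodesic vector field of $M_0$, rescaled to have speed $k^{-2/3}$, where $k$ is the curvature of the geodesic in $\mathbb R^n$. We regard $\xi$ as a vector field on the oriented lines tangent to $M_0$.

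**Theorem 5.** *For $\lambda>0$, reflection in $M_\lambda$ commutes with the flow of $\xi$.*

We use the classical integrals $Q_z$ (see [Mo2]), whose invariance comes from the Jacobi–Chasles description of tangent cones. The additional observation is the exact identity (11).

*Proof.* Represent a line by a point $x$ on it and its unit direction $e$. The symplectic form on lines is $\Omega=dx\wedge de$. Reflection preserves $\Omega$, because it preserves $e\cdot dx$ when $x$ is the impact point.

For $z$ near $0$, put
$$Q_z=(1-R_zx\cdot x)(R_ze\cdot e)+(R_zx\cdot e)^2 .$$
This is a quarter of the discriminant of the equation $x+te\in M_z$ in $t$. So it depends only on the line, and it vanishes exactly on the tangent lines of $M_z$.

Take $x\in M_\lambda$, with normal $\nu=R_\lambda x$, and put $\rho=R_zx\cdot x$. Then $Q_z=De\cdot e$ for the symmetric matrix $D=(1-\rho)R_z+R_zx\otimes R_zx$. The resolvent identity gives
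$$(\lambda-z)R_z\nu=R_zx-\nu,\qquad(\lambda-z)R_zx\cdot\nu=\rho-1.$$
Hence $(\lambda-z)D\nu=(\rho-1)\nu$. Since $\nu$ is an eigenvector of $D$, reflection in $M_\lambda$ preserves $Q_z$. In particular it preserves $Q_0$ and $J=\partial_zQ_z|_{z=0}$.

Now take a line tangent to $M_0$ at $x$, so that $Ax\cdot x=1$ and $Ax\cdot e=0$. Along a unit-speed geodesic, $\dot x=e$ and $\dot e=-kAx/|Ax|$. Differentiating $Ax\cdot e=0$ gives $Ae\cdot e=k|Ax|$. At this line, therefore,
$$J=k|Ax|^3,\qquad dQ_0=-2k|Ax|\,(Ax\cdot dx),\qquad\iota_\xi\Omega=\frac{k^{1/3}}{|Ax|}\,(Ax\cdot dx),$$
where the last formula uses $e\cdot de=0$. Thus, as covectors on the space of all lines,
$$\iota_\xi\Omega=-\tfrac12J^{-2/3}\,dQ_0\quad\text{at every point of }\{Q_0=0\}.\tag{11}$$
Reflection preserves $\Omega$, $Q_0$ and $J$. Since $\Omega$ is non-degenerate, it preserves $\xi$. ∎
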